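# How large must a codensity parameter be? Exact existence and a continuum dichotomy for liftings of monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsumata, Sato and Uustalu proved that a parameter satisfying their codensity condition lifts a monad along a fibration, and that every lifting comes from a parameter, in general a proper class. We sharpen both statements. We give a necessary and sufficient condition for a parameter to define a lifting. We then determine exactly which finitary liftings come from a small parameter. For preorders and pseudometric spaces there is a dichotomy: a finitary lifting of a finitary monad either has a single parameter with result type $\mathbb R$, or has no small parameter at all. Both cases occur, and for preorders the continuum is optimal. We also compare Kleisli with Eilenberg–Moore parameters, and codensity liftings with the lifting of Goubault-Larrecq, Lasota and Nowak.

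## 1. Introduction

Let $p:\mathbb E\to\mathbb B$ be a functor between locally small categories, and let $T$ be a monad on $\mathbb B$. A *lifting* of $T$ is a monad $\dot T$ on $\mathbb E$ with $p\dot T=Tp$, $p\dot\eta=\eta p$ and $p\dot\mu=\mu p$.

A *parameter* is a functor $S:\mathbb A\to\mathbb E$ with a natural $T$-algebra structure $a:TpS\to pS$. It is *small* if $\mathbb A$ is small, and *single* if $\mathbb A=1$. It is a *Kleisli parameter* if $(pS,a)$ factors through the Kleisli category. Thus a single Kleisli parameter is a pair $(R,S)$ with $pS=TR$, and $R$ is its *result type*.

### Previous results

The main theorem of Katsumata, Sato and Uustalu [KSU] has two halves.

- **Existence.** Suppose $p$ is a fibration and the *codensity condition* holds: $\mathrm{Ran}_SS$ exists and $p$ preserves it. Then the parameter yields a lifting, the *codensity lifting* (Theorem 3.5). A second construction uses fibred limits (Theorem 7.1). The two are shown to agree when the Kan extensions are pointwise (Theorem 7.2).
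- **Completeness.** Every lifting is a codensity lifting, with its own Kleisli category as $\mathbb A$ (Theorem 3.7). For posetal fibrations with fibred meets, it is a class-indexed meet of single-parameter liftings (Theorem 8.6).

Later work mainly concerns liftings of functors. Kori et al. [KWRK] give a universal property along complete-lattice fibrations. Goncharov et al. [GHNSW] show that every lifting of a set functor to quantale-enriched categories is induced by a *class* of generalised predicate liftings. They also show that a class of ordinary predicate liftings suffices exactly when the lifting preserves initial morphisms (Theorem 3.9). This extends work of Wild and Schröder [WS] on lax extensions, where a set suffices in the finitary case. I know of no earlier criterion or cardinal bound for small parameters of general finitary monad liftings.

### New results

Section 2 defines the *universal lifting* of a parameter along any functor $p$. For $X\in\mathbb E$, let $\delta_X$ be the cone
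$$\big(a_i\circ Tpf:\ TpX\to pS_i\big)_{(f:X\to S_i)\in X\downarrow S}.$$

**Theorem A (existence).**

1. If every $\delta_X$ has an initial lift, the universal lifting exists. The converse holds if $\mathbb E$ has, and $p$ preserves, small coproducts.
2. Both constructions of [KSU] give the universal lifting. Hence they agree as monads whenever both are defined.
3. Suppose $\mathbb E$ has, and $p$ preserves, small coproducts, and $\mathbb B$ has binary coproducts. Then all small parameters of all monads have universal liftings if and only if $p$ is a fibration with fibred small limits.

Call a lifting *small* if it is the universal lifting of a small parameter.

The main result concerns *finitary fibrations*, defined in Section 4 over any locally finitely presentable base. They include predicates (**Pred**), binary relations (**BRel**), directed graphs, equivalence relations (**EqRel**), preorders (**Pre**) and extended pseudometric spaces (**EPMet**). Each has an associated infinite cardinal $\theta$, which is $\aleph_0$ in these examples. A functor is *finitary* if it preserves filtered colimits.

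**Theorem B (dichotomy).** Let $p$ be a finitary fibration. There is a set $\mathcal W$ of at most $2^\theta$ objects of $\mathbb E$, each of size at most $2^\theta$, which depends only on $p$ and has the following property. For every finitary lifting $\dot T$ of a finitary monad $T$, these are equivalent:

1. $\dot T$ is small.
2. $\dot T$ satisfies the *clique condition* (5), which involves only finitely presented objects.
3. $\dot T$ is the codensity lifting with the discrete Kleisli parameter $(pW,\dot TW)_{W\in\mathcal W}$.

For **Pre**, **EqRel** and **EPMet**, one can take $\mathcal W=\{W\}$ with $pW=\mathbb R$.

**Theorem C (embedding-preserving liftings).** Along **Pred**, **BRel**, **EqRel**, **Pre** and **EPMet**, every embedding-preserving lifting of an accessible monad has a single Kleisli parameter.

**Theorem D (sharpness).**

1. Along each of **Pre** and **EPMet**, some finitary lifting of a finitary monad is not small.
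2. Along **Pre**, some finitary lifting is small, but each of its parameters satisfies $\sum_i|pS_i|\ge 2^{\aleph_0}$. The monad can be chosen finitary and preserving finite sets.
3. The relational lifting of Goubault-Larrecq, Lasota and Nowak [GLN] has a single Kleisli parameter if the monad is accessible and preserves inverse images. There is a finitary monad for which it is not small.

The authors of [KSU] leave open how the lifting of [GLN] relates to theirs, and whether Kleisli or Eilenberg–Moore parameters are better. Theorem D(3) addresses the first question and Section 3 the second. Theorems B and C make no claim about topological or measurable spaces, or about non-accessible monads.

**Sources of ideas.** The monoidal argument in Section 2 adapts the treatment of Street's universal property [St] in [DM]. Lemma 4 adapts Taylor's Erdős–Rado argument for residually small varieties [Ta]. Lemma 5 is related to universal models in positive logic; see [Se]. Theorem C is a bounded, monadic counterpart of [GHNSW, Theorem 3.9]. The poset encoding and path argument in Section 7 use ideas from constraint satisfaction [FV].

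## 2. Existence

Fix a parameter $(S,a)$. Define a category $\mathcal C$ whose objects are triples
$$H:\mathbb E\to\mathbb E,\qquad h:pH\to Tp,\qquad k:HS\to S,\qquad\text{with } pk=a\circ hS.$$
A morphism $(H,h,k)\to(H',h',k')$ is a natural transformation $\alpha:H\to H'$ with $h'\circ p\alpha=h$ and $k'\circ\alpha S=k$. Put
$$(H,h,k)\otimes(H',h',k')=(HH',\ \mu p\circ Th'\circ hH',\ k\circ Hk').$$
This is an object of $\mathcal C$, because
$$p(k\circ Hk')=a\circ Tpk'\circ hH'S=a\circ Ta\circ Th'S\circ hH'S=a\circ(\mu p\circ Th'\circ hH')S.$$
On morphisms, $\otimes$ is horizontal composition. The monad laws make $\mathcal C$ strict monoidal, with unit $(\mathrm{Id},\eta p,1)$.

We say that the **universal lifting exists** if $\mathcal C$ has a terminal object of the form $(\dot T,1,c)$. A terminal object has a unique monoid structure. A monoid structure on $(\dot T,1,c)$ is exactly a monad structure lifting $T$ for which $c$ is an algebra structure. So $\dot T$ is a lifting, and it is terminal among liftings equipped with an action on $S$ above $a$.

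An *initial lift* of a cone $\lambda:b\to pD$ is a cone $\pi:Z\to D$ above $\lambda$ with the following property. For every $u:pY\to b$ and every cone $\rho:Y\to D$ above $\lambda u$, there is a unique $v:Y\to Z$ above $u$ with $\pi v=\rho$.

**Proof of Theorem A.**

(1) Let $(c_f:\dot TX\to S_i)_f$ be an initial lift of $\delta_X$. For $g:X\to X'$, let $\dot Tg$ be the unique morphism above $Tpg$ with $c_f\circ\dot Tg=c_{fg}$ for all $f$. Uniqueness makes $\dot T$ a functor. The morphisms $c_i=c_{\mathrm{id}_{S_i}}$ form a natural transformation above $a$, and $c_f=c_i\circ\dot Tf$.

Given $(H,h,k)$, the cone $(k_i\circ Hf)_f$ lies above $\delta_X\circ h_X$. So there is a unique $\alpha_X$ above $h_X$ with
$$c_f\circ\alpha_X=k_i\circ Hf\quad\text{for all } f.$$
Uniqueness gives naturality of $\alpha$, and $f=\mathrm{id}$ gives $c\circ\alpha S=k$. Any morphism $(H,h,k)\to(\dot T,1,c)$ satisfies the displayed equations, by naturality. Hence $(\dot T,1,c)$ is terminal.

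Conversely, apply terminality to the copower functor $H=\mathbb E(X,-)\cdot Y$. By the Yoneda lemma:

- transformations $pH\to Tp$ are morphisms $pY\to TpX$;
- transformations $H\to\dot T$ are morphisms $Y\to\dot TX$;
- transformations $HS\to S$ are cones from $Y$ indexed by $X\downarrow S$.

Terminality therefore says that $(c_i\circ\dot Tf)_f$ is an initial lift of $\delta_X$.

(2) The first construction in [KSU] takes a cartesian morphism $\sigma:\dot T\to\mathrm{Ran}_SS$ above the mate $\bar a:Tp\to p\,\mathrm{Ran}_SS$ of $a$. Let $c$ be $\sigma S$ followed by the counit.

Given $(H,h,k)$, the mate $\bar k:H\to\mathrm{Ran}_SS$ lies above $\bar a\circ h$, because $p$ preserves the Kan extension. So there is a unique $\alpha$ above $h$ with $\sigma\alpha=\bar k$, or equivalently with $c\circ\alpha S=k$. Thus $(\dot T,1,c)$ is terminal. Since $\sigma$ is a monad morphism [KSU, Corollary 3.6], $c$ is an action for the monad structure of [KSU]. That structure therefore equals ours.

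The second construction reindexes along $\delta_X$ and takes a fibred limit, which produces an initial lift. Its unit and Kleisli extension are defined so that $c_f\dot\eta=f$ and $c_f\,g^\#=c_{c_f\circ g}$. These equations give the functor in (1), and they give $c_i\dot\eta=1$ and $c_i\dot\mu=c_i\dot Tc_i$. So this monad structure also equals ours.

(3) A functor has initial lifts of all small cones exactly when it is a fibration with fibred small limits. In one direction, reindex and take a fibred limit. In the other, one-object diagrams give cartesian morphisms, and constant cones give fibre limits that are stable under reindexing. So "if" follows from (1).

For "only if", let $\lambda:b\to pD$ be a small cone. Take $T=b+(-)$, $S=D$ and $a_i=[\lambda_i,1]$. For the initial object $0$ of $\mathbb E$ we may choose $Tp0=b$, and then $\delta_0=\lambda$. By (1), $\lambda$ has an initial lift. ∎

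Theorem A also applies outside fibrations. The forgetful functor from separated metric spaces to **Set** is not a fibration. Take the finite distribution monad, with $S=[0,1]$ and $a$ the expectation. The Kantorovich pseudometric separates distributions, so it gives an initial lift of each $\delta_X$.

## 3. Test objects

In this section $p$ is a posetal fibration whose fibres are complete lattices and whose reindexing maps preserve meets. It is faithful, so we write $f$ for $pf$. Theorem A(1) gives the universal lifting as
$$\dot TX=\bigwedge_{i,\ f:X\to S_i}(a_i\circ Tf)^*S_i.\tag{1}$$
Say that a set $\mathcal S$ of objects **tests** a lifting $\dot T$ if, for all $X$,
$$\dot TX=\bigwedge_{S\in\mathcal S,\ f:X\to S}(Tf)^*\dot TS.\tag{2}$$
The inequality $\le$ in (2) always holds, by functoriality.

**Lemma 1.** The universal lifting of a small parameter $(S,a)$ is tested by the objects $S_i$. Conversely, if $\mathcal S$ tests $\dot T$, then $\dot T$ is the universal lifting of the discrete Kleisli parameter $(pS,\dot TS)_{S\in\mathcal S}$.

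*Proof.* Taking $f=\mathrm{id}$ in (1) gives $\dot TS_i\le a_i^*S_i$. So the meet in (2) is below the meet in (1), which proves the first claim.

For the converse, the Kleisli parameter gives the lifting
$$X\mapsto\bigwedge_{S,\ g:X\to\dot TS}(g^\#)^*\dot TS.$$
This is above $\dot TX$, since each $g^\#$ is a morphism $\dot TX\to\dot TS$. The terms $g=\eta f$ have $g^\#=Tf$, so it is below $\dot TX$ by (2). ∎

Thus a lifting is small exactly when some set tests it. Moreover, in these fibrations Kleisli and Eilenberg–Moore parameters with the same number of objects give the same liftings.

For non-posetal fibrations, single Eilenberg–Moore parameters can be strictly stronger. Let $p:\mathbf{Set}^2\to\mathbf{Set}$ be the second projection and $T$ the powerset monad. A single parameter $(c,s)$, with $s$ a $T$-algebra, gives
$$\dot T(x,I)=\big(c^{\,\mathbf{Set}(x,c)\times\mathbf{Set}(I,s)},\ TI\big).$$
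The first components at $(\emptyset,\emptyset)$ and $(\emptyset,1)$ are $c$ and $c^s$. For $c=2$ and $s$ the three-element chain, they have sizes $2$ and $8$. No single Kleisli parameter achieves this, because no powerset has three elements.

## 4. Finitary fibrations and the clique condition

### Finitary fibrations

Let $\mathbb B$ be locally finitely presentable [AR], and let $\mathbb B_f$ be a skeleton of its finitely presentable objects. Let $\Sigma$ be a set of symbols $r$, each with an arity $\mathrm{ar}(r)\in\mathbb B_f$.

A *weighted structure* $X$ is an object $pX\in\mathbb B$ with functions
$$r^X:\mathbb B(\mathrm{ar}(r),pX)\to[0,\infty]\qquad(r\in\Sigma).$$
A morphism $X\to Y$ is a map $f:pX\to pY$ with $r^Y(fx)\le r^X(x)$ for all $r$ and $x$. Ordinary relations are the case of weights $0$ (true) and $\infty$ (false).

A family $f_j:b\to pY_j$ has the initial lift $r(x)=\sup_j r^{Y_j}(f_jx)$. Filtered colimits are formed on carriers, and the weight of $x$ is the infimum of the weights of its representatives.

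A **finitary fibration** is the carrier functor $p:\mathbb E\to\mathbb B$ of a full subcategory of weighted structures that is closed under these initial lifts and filtered colimits. It satisfies the assumptions of Section 3. Also $\mathbb E$ has, and $p$ preserves, small limits, so all small parameters satisfy the codensity condition.

The examples in the introduction each use one unary or binary symbol. Their base is **Set**, except for **BRel**, whose base is $\mathbf{Set}^2$. Subobject fibrations of presheaf categories are further examples, with representable arities.

Let $\theta=\aleph_0+|\Sigma|+|\mathrm{Mor}\,\mathbb B_f|$. The *size* of an object $X$ is $\sum_{c\in\mathbb B_f}|\mathbb B(c,pX)|$. In terms of weights, (2) says
$$r^{\dot TX}(t)=\sup_{S\in\mathcal S,\ f:X\to S}r^{\dot TS}(Tf\circ t)\qquad\text{for all }X,r,t.\tag{3}$$
The inequality $\ge$ always holds.

### Presentations

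A *presentation* $Z$ is an object $pZ\in\mathbb B$ together with a set of formal constraints "$r(x)\le q$", where $x:\mathrm{ar}(r)\to pZ$ and $q\in\mathbb Q_{\ge0}$. Morphisms are maps sending constraints to constraints. Call this category $\mathbb K$.

For $X\in\mathbb E$, let $UX$ consist of all constraints true in $X$. The functor $U$ is full and faithful. It has a left adjoint $L$: the object $LZ$ is the initial lift of all morphisms $Z\to UY$. Both functors leave carriers unchanged, and $LU=\mathrm{Id}$.

For $b\in\mathbb B_f$, let $\mathbb K_b$ be the category of presentations $Z$ with a marking $x:b\to pZ$, and marking-preserving morphisms. An object is *finite* if its carrier is finitely presentable and it has finitely many constraints.

Colimits in $\mathbb K$ are colimits of carriers, equipped with the images of all constraints. Since $b$ and all arities are finitely presentable, we have the following facts.

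- $\mathbb K_b$ is cocomplete, and its filtered colimits are computed in $\mathbb K$.
- Finite objects are finitely presentable and closed under finite colimits.
- Every object is a filtered colimit of finite objects.
- There are at most $\theta$ finite objects up to isomorphism.

Let $T$ and $\dot T$ be finitary. Each $r\in\Sigma$ and $t:\mathrm{ar}(r)\to Tb$ define an **observable** on $\mathbb K_b$:
$$\varphi(Z,x)=r^{\dot TLZ}(Tx\circ t).\tag{4}$$

**Lemma 2.** If there is a morphism $Z\to Z'$, then $\varphi(Z')\le\varphi(Z)$. For filtered colimits, $\varphi(\operatorname{colim}Z_j)=\inf_j\varphi(Z_j)$.

*Proof.* The first claim is functoriality. For the second, $\dot TL$ preserves filtered colimits. So the left side is the infimum of the weights of all representatives $t':\mathrm{ar}(r)\to TpZ_j$ of $Tx\circ t$. The maps $Tx_j\circ t$ are such representatives. Any other $t'$ agrees with one of them at a later stage, where its weight is no larger. ∎

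### The clique condition

A **gadget** over $b$ is a finite $P\in\mathbb K_b$ with two maps $u,v:c\to pP$, where $c\in\mathbb B_f$. We form two colimits in $\mathbb K_b$.

- The *loop* $P^\circ$ is the quotient $P/(u=v)$.
- For a linear order $I$, the *clique* $P^{[I]}$ is universal among objects $Z$ with maps $z_i:c\to pZ$ for $i\in I$ and morphisms $g_{ij}:P\to Z$ for $i<j$, such that $g_{ij}u=z_i$ and $g_{ij}v=z_j$.

So $P^{[I]}$ joins each pair of $I$ by a copy of $P$, and all copies share the marking. It is the filtered colimit of the $P^{[J]}$ with $J\subseteq I$ finite, and it maps to $P^\circ$.

The **clique condition** requires, for all $b$ and all observables $\varphi$ and gadgets $P$ over $b$, that
$$\inf_{n<\omega}\varphi(P^{[n]})=\varphi(P^\circ).\tag{5}$$
The inequality $\ge$ is automatic. The condition says that, in the limit, the lifting cannot distinguish large finite cliques from a loop.

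## 5. Proof of Theorem B

**Lemma 3.** A small finitary lifting satisfies the clique condition.

*Proof.* Let the set $\mathcal S$ test $\dot T$. Fix $\varphi$ and a gadget $(P,u,v)$ with $u,v:c\to pP$. Choose an infinite linear order $I$ with $|I|>|\mathbb B(c,pS)|$ for all $S\in\mathcal S$. Write $x$ for the marking of $P^{[I]}$.

Any morphism $f:LP^{[I]}\to S$ satisfies $fz_i=fz_j$ for some $i<j$. Then $fg_{ij}$ induces a morphism $P^\circ\to(US,fx)$, so $\varphi(US,fx)\le\varphi(P^\circ)$. By (3), $\varphi(P^{[I]})\le\varphi(P^\circ)$. By Lemma 2, the left side equals $\inf_n\varphi(P^{[n]})$. ∎

An *ideal* is a class $\mathcal D\subseteq\mathbb K_b$ that is closed under filtered colimits and contains every object mapping to one of its members. The *type* $\Gamma(Z)$ is the set of isomorphism classes of finite objects mapping to $Z$. Then $Z\in\mathcal D$ if and only if $\Gamma(Z)\subseteq\mathcal D$. In particular, an ideal is determined by its finite members.

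A *clique ideal* is an ideal $\mathcal D$ such that, for every gadget $P$,
$$P^{[n]}\in\mathcal D\text{ for all }n<\omega\quad\Longrightarrow\quad P^\circ\in\mathcal D.$$
Intersections of clique ideals are clique ideals.

We use the Erdős–Rado theorem [ER] in the following form. If the pairs from a set of cardinality greater than $2^\theta$ are coloured with $\theta$ colours, then there is an infinite homogeneous subset.

**Lemma 4.** Every member $Z$ of a clique ideal $\mathcal D$ maps to a member of $\mathcal D$ of size at most $2^\theta$.

*Proof.* We first find a morphism $Z\to Y$ with $Y\in\mathcal D$ and
$$Y/(y=y')\notin\mathcal D\quad\text{for all }c\in\mathbb B_f\text{ and all distinct }y,y':c\to pY.\tag{6}$$

Put $Z_0=Z$. Given $Z_n\in\mathcal D$, well-order all parallel pairs $c\rightrightarrows pZ_n$ with $c\in\mathbb B_f$. Run through them by transfinite recursion. At each step, identify the current images of the pair if the result lies in $\mathcal D$, and otherwise skip the pair. Take colimits at limit stages. Call the result $Z_{n+1}$, and put $Y=\operatorname{colim}_nZ_n\in\mathcal D$.

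A distinct pair $y,y'$ in $Y$ comes from a pair in some $Z_n$, and that pair was skipped. The quotient rejected at that step is outside $\mathcal D$ and maps to $Y/(y=y')$. This proves (6).

Suppose $Y$ has size greater than $2^\theta$. Since $|\mathbb B_f|\le\theta$, some set $\mathbb B(c,pY)$ has cardinality greater than $2^\theta$. Well-order this set.

For $y<y'$, regard $(Y,y,y')$ as an object of $\mathbb K_{b+c+c}$. It is a filtered colimit of gadgets $P_j$, so $Y/(y=y')$ is the filtered colimit of the loops $P_j^\circ$. By (6), some $P_j^\circ$ lies outside $\mathcal D$. Colour $\{y,y'\}$ by the isomorphism class of such a gadget.

There are at most $\theta$ colours. So there are a gadget $P$ with $P^\circ\notin\mathcal D$ and elements $y_0<y_1<\cdots$ such that $(P,u,v)$ maps to $(Y,y_i,y_j)$ for all $i<j$. Then every $P^{[n]}$ maps to $Y$ and hence lies in $\mathcal D$. This contradicts the definition of a clique ideal. ∎

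The next lemma makes the test objects independent of the monad and the lifting.

**Lemma 5.** There is a set $\mathcal Y_b\subseteq\mathbb K_b$ of at most $2^\theta$ objects, each of size at most $2^\theta$, with the following property. Every $Z\in\mathbb K_b$ maps to some $Y\in\mathcal Y_b$ that belongs to every clique ideal containing $Z$.

*Proof.* There are at most $2^\theta$ types. Objects of the same type $\Gamma$ lie in the same ideals. Let $\mathcal D_\Gamma$ be the intersection of the clique ideals containing them. It suffices to find one $Y_\Gamma\in\mathcal D_\Gamma$, of size at most $2^\theta$, to which every object of type $\Gamma$ maps.

The members of $\mathcal D_\Gamma$ of size at most $2^\theta$ have a set $\mathcal R$ of representatives up to isomorphism, because $\mathbb B$ embeds fully in presheaves on $\mathbb B_f$. Suppose no member of $\mathcal R$ works. For each $Y\in\mathcal R$, choose $Z_Y$ of type $\Gamma$ with no morphism to $Y$. Let $Z^*=\coprod_YZ_Y$ in $\mathbb K_b$.

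A morphism from a finite object to $Z^*$ factors through a finite coproduct of members of $\Gamma$. A type is closed under finite coproducts, so $\Gamma(Z^*)\subseteq\Gamma$. Hence $Z^*\in\mathcal D_\Gamma$. By Lemma 4, $Z^*$ maps to some $Y\in\mathcal R$. Then $Z_Y$ maps to $Y$, a contradiction. ∎

**Proof of Theorem B.** Put
$$\mathcal W=\{LY:\ b\in\mathbb B_f,\ Y\in\mathcal Y_b\}.$$
This set depends only on $p$ and satisfies the cardinal bounds. The implication (3)⇒(1) is trivial, and (1)⇒(2) is Lemma 3.

Assume the clique condition. By Lemma 1, it suffices to show that $\mathcal W$ tests $\dot T$. Fix $X\in\mathbb E$, $r\in\Sigma$ and $t:\mathrm{ar}(r)\to TpX$. Since $T$ is finitary, $t=Tx\circ t_0$ for some $b\in\mathbb B_f$, $x:b\to pX$ and $t_0:\mathrm{ar}(r)\to Tb$. Let $\varphi$ be the observable of $(r,t_0)$, and put
$$\varepsilon=r^{\dot TX}(t),\qquad\mathcal D=\{Z\in\mathbb K_b:\varphi(Z)\ge\varepsilon\}.$$

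By Lemma 2, $\mathcal D$ is an ideal, and by (5) it is a clique ideal. It contains $(UX,x)$. Lemma 5 gives a morphism from $(UX,x)$ to some $Y\in\mathcal Y_b\cap\mathcal D$. Applying $L$ gives $f:X\to LY$ with
$$r^{\dot TLY}(Tf\circ t)=\varphi(Y)\ge\varepsilon.$$
This proves the testing equation for $\mathcal W$.

Finally let $\mathbb E$ be **Pre**, **EqRel** or **EPMet**. Let $W$ be the coproduct of the nonempty members of $\mathcal W$ and continuum many points. We may take its carrier to be $\mathbb R$.

Constant maps are morphisms, so each summand $S$ is a retract of $W$. Then $\dot TS\to\dot TW$ is a split monomorphism and therefore preserves weights. Hence $W$ alone suffices in the testing equation for nonempty $X$.

For $X=\emptyset$, there is nothing to check if $T\emptyset=\emptyset$. Otherwise choose a constant map $k:W\to\dot T\emptyset$. Its extension $k^\#$ is a left inverse of $\dot T\emptyset\to\dot TW$, so that morphism also preserves weights. Thus $\{W\}$ tests $\dot T$. ∎

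In these three fibrations, two small finitary liftings of $T$ are therefore equal as soon as they agree on the one object $W$.

## 6. Proof of Theorem C

Here $\mathbb B$ is **Set** or $\mathbf{Set}^2$. An *embedding* is a weight-preserving morphism that is injective in each sort. We use only that $\dot T$ sends embeddings to weight-preserving morphisms.

Each of the five categories has an object $\Omega$ that receives a morphism from the terminal object and satisfies
$$r^X(x)=\sup_{f:X\to\Omega}r^\Omega(fx)\qquad\text{for all }X,r,x.\tag{7}$$

| Category | $\Omega$ |
|---|---|
| **Pred** | $\{1\}\subseteq\{0,1\}$ |
| **BRel** | all pairs in $\{0,1\}\times\{0,1\}$ except $(0,0)$ |
| **EqRel** | equality on $\{0,1\}$ |
| **Pre** | the chain $0<1$ |
| **EPMet** | $[0,\infty]$ with its usual extended distance |

In the first four cases, indicator functions witness (7). In the last, the functions $d(x,-)$ do.

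Let $T$ be $\kappa$-accessible. Put $\nu=(|\Omega|+2)^\kappa$, where $|\Omega|$ counts the elements of all sorts. Let $N$ have $\kappa$ elements in each sort and all weights zero. We show that $W=\Omega^\nu\times N$ tests $\dot T$.

Fix $X$, $r$ and $t:\mathrm{ar}(r)\to TpX$. By accessibility, $t=Tm\circ t_0$ for some embedding $m:A\to X$, where $A$ has fewer than $\kappa$ elements.

There is at least one morphism $X\to\Omega$, and such morphisms have at most $\nu$ different restrictions to $A$. Choose a family $(f_\xi)_{\xi<\nu}$ realising all these restrictions. Choose also $g:X\to N$ injective on $A$. Together they define $f:X\to W$.

By (7), $fm$ is an embedding. Hence
$$r^{\dot TW}(Tf\circ t)=r^{\dot TA}(t_0)\ge r^{\dot TX}(t).$$
So $\{W\}$ tests $\dot T$, and Lemma 1 gives the single Kleisli parameter $(pW,\dot TW)$. ∎

## 7. Proof of Theorem D

### 7.1 Liftings from invariants

For $n\ge1$, put
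$$MX=X+(\{0,1\}\times X^n)+\{\bot\}.$$
The unit is the inclusion of $X$. For $h:X\to MY$, let $h^\#$ agree with $h$ on $X$ and fix $\bot$. Let it send $(e,\bar x)$ to $(e,h\bar x)$ if all entries of $h\bar x$ lie in $Y$, and to $\bot$ otherwise. The Kleisli laws hold because $h^\#$ never sends an element outside $X$ into $Y$. The monad $M$ is finitary and preserves finite sets.

View a preorder as a $\{0,\infty\}$-valued distance. Call a subset *isolated* if all distances between it and its complement, in both directions, are $\infty$. Suppose functions $\psi_X:X^n\to[0,\infty]$, with values in $\{0,\infty\}$ in the case of preorders, satisfy:

- (a) $\psi_Y(f\bar x)\le\psi_X(\bar x)$ for every morphism $f:X\to Y$;
- (b) $\psi_{X'}(\bar x)=\psi_X(\bar x)$ whenever $\bar x$ lies in an isolated subset $X'$;
- (c) on a filtered colimit, $\psi$ is the infimum of its values on representatives.

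Define $M_\psi X$ on the set $MX$ as follows. Keep the distances on $X$. Put $(0,\bar x)$ and $(1,\bar x)$ at distance $\psi_X(\bar x)$ in both directions. Put all other pairs of distinct points at distance $\infty$.

If $h:X\to M_\psi Y$ is a morphism, then $h^{-1}(Y)$ is isolated. So $h^\#$ is a morphism, by (a) and (b). Thus $M_\psi$ is a lifting of $M$, and it is finitary by (c).

**Lemma 6.** If $\mathcal S$ tests $M_\psi$, then
$$\psi_X(\bar x)=\sup_{S\in\mathcal S,\ f:X\to S}\psi_S(f\bar x)\qquad\text{for all }X,\bar x.\tag{8}$$
Conversely, if some set $\mathcal S$ satisfies (8), then $M_\psi$ is small.

*Proof.* Equation (8) is (3) for the pair $(0,\bar x),(1,\bar x)$. For the converse, add to $\mathcal S$ the object $\Omega$ of Section 6 and the finite objects with all distances zero. Pairs in $X$ are tested by $\Omega$. Each remaining pair of distinct points is tested by a map into a finite object that is injective on the elements of $X$ occurring in the pair. ∎

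### 7.2 Part (1) for pseudometric spaces

Take $n=3$ and
$$\psi_X(a_1,a_2,a_3)=\inf_{u_1,u_2,u_3\in X}\ \max_{k,l}\,\max\{d(a_k,u_k),\,d(u_k,u_l)\}.$$
Condition (a) is clear. Condition (b) holds because a finite maximum forces the $u_k$ into the isolated subset. Condition (c) holds because finite maxima commute with directed infima.

For a set $I$, take the graph with vertices $a_k$ and $u_{k,i}$, for $k\in\{1,2,3\}$ and $i\in I$, and edges
$$a_ku_{k,i},\qquad u_{1,i}u_{2,i},\qquad u_{2,i}u_{3,i},\qquad u_{3,i}u_{1,j}\ \ (i\ne j).$$
Give it the path metric. The closed unit balls around the $a_k$ are disjoint, and $a_k$ has no neighbour in the other two balls. So $\psi(\bar a)<2$ would give a triangle with vertices $u_{1,i},u_{2,j},u_{3,l}$. There is no such triangle, so $\psi(\bar a)\ge2$.

A morphism $f$ to a space with fewer than $|I|$ points identifies $u_{1,i}$ and $u_{1,j}$ for some $i\ne j$. The images of $u_{1,i},u_{2,i},u_{3,i}$ then show that $\psi(f\bar a)\le1$. Since $I$ is arbitrary, no set satisfies (8). Hence $M_\psi$ is not small.

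### 7.3 Part (1) for preorders

Use the *lower* colours $0,2,s,e$ and the *upper* colours $1,3$. A *coloured graph* has a colour on each vertex, and each edge joins a lower vertex to an upper one. Homomorphisms preserve colours.

For such a graph $G$, the poset $\Pi(G)$ consists of the vertices and twelve marked points $\bar a=(a_k,a_k')_k$. Its order is generated by:

- $u\le v$ for each edge with $u$ lower and $v$ upper;
- $a_k,a_k'\le u$ for each vertex $u$ of lower colour $k$;
- $v\le a_k,a_k'$ for each vertex $v$ of upper colour $k$.

**Lemma 7.** A marking-preserving monotone map $g:\Pi(G)\to\Pi(H)$ exists if and only if there is a homomorphism $G\to H$.

*Proof.* "If" is clear. Conversely, let $u$ have lower colour $k$. Then $g(u)$ lies above the incomparable points $a_k$ and $a_k'$, so it lies strictly above $a_k$. Hence it lies above some vertex $g'(u)$ of colour $k$. Dually, for upper $v$ choose a vertex $g'(v)\ge g(v)$ of the same colour as $v$. For an edge $uv$ we get $g'(u)\le g'(v)$, so these two vertices are adjacent in $H$. ∎

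Let $\mathcal F$ be a family of finite coloured graphs. Put $\psi_X(\bar x)=0$ if some $\Pi(G)$ with $G\in\mathcal F$ maps monotonically to $X$ with $\bar a\mapsto\bar x$. Put $\psi_X(\bar x)=\infty$ otherwise. Conditions (a)–(c) hold, since each $\Pi(G)$ is finite and each of its points is comparable to a marked point.

Now let $\mathcal F=\{C\}$, where $C$ is the four-cycle coloured $0,1,2,3$. Let $G_I$ have vertices $v_{k,i}$ of colour $k\in\{0,1,2,3\}$, for $i\in I$, and edges
$$v_{0,i}v_{1,i},\qquad v_{1,i}v_{2,i},\qquad v_{2,i}v_{3,i},\qquad v_{3,i}v_{0,j}\ \ (i\neq j).$$
There is no homomorphism $C\to G_I$, so $\psi_{\Pi(G_I)}(\bar a)=\infty$ by Lemma 7.

A monotone map $f$ to a preorder with fewer than $|I|$ points identifies $v_{0,i}$ and $v_{0,j}$ for some $i\ne j$. The images of $v_{0,i},\dots,v_{3,i}$ then show that $\psi(f\bar a)=0$. So no set satisfies (8), and $M_\psi$ is not small.

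### 7.4 Part (2)

For $m<\omega$, let $Q_m$ be the path with colour word $s(1230)^m1e$. The two neighbours of each inner vertex have different colours, so a homomorphism $Q_m\to Q_l$ cannot backtrack. It also preserves both ends. Hence one exists only if $m=l$.

Define $\psi$ as in Section 7.3, from the family
$$\mathcal F=\{Q_{2m}\sqcup Q_{2m+1}:m<\omega\}.$$

*Lower bound.* For $\sigma\in2^\omega$, put $G_\sigma=\bigsqcup_mQ_{2m+\sigma(m)}$. By Lemma 7, $\psi_{\Pi(G_\sigma)}(\bar a)=\infty$.

Let $(S,a)$ be a small parameter for $M_\psi$. By Lemmas 1 and 6, there are an index $i_\sigma$ and a morphism $f_\sigma:\Pi(G_\sigma)\to S_{i_\sigma}$ with $\psi(f_\sigma\bar a)=\infty$.

The pairs $(i_\sigma,f_\sigma\bar a)$ are distinct. Indeed, suppose $\sigma(m)\ne\tau(m)$ and $\sigma,\tau$ give the same pair. Then both $\Pi(Q_{2m})$ and $\Pi(Q_{2m+1})$ map to that marked preorder. So does $\Pi(Q_{2m}\sqcup Q_{2m+1})$, which forces $\psi=0$, a contradiction.

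Thus $\sum_i|pS_i|^{12}\ge2^{\aleph_0}$, and hence $\sum_i|pS_i|\ge2^{\aleph_0}$. The same argument applies to large parameters.

*Smallness.* Fix a marked preorder $(X,\bar a)$. Put
$$C_k={\uparrow}a_k\cap{\uparrow}a_k'\ \ (k\text{ lower}),\qquad C_k={\downarrow}a_k\cap{\downarrow}a_k'\ \ (k\text{ upper}).$$
For words alternating between lower and upper colours, define $A_k=C_k$ and
$$A_{wk}=C_k\cap{\uparrow}A_w\ \ (k\text{ upper}),\qquad A_{wk}=C_k\cap{\downarrow}A_w\ \ (k\text{ lower}).$$
If a path $Q$ has colour word $w$, then $\Pi(Q)$ maps to $(X,\bar a)$ exactly when $A_w\neq\emptyset$. So $\psi_X(\bar a)$ is determined by which sets $A_w$ are empty.

Let $A$ range over the sets $A_w$ and the singletons of marked points. The sets ${\uparrow}A$ and $X\setminus{\downarrow}A$ form a countable family $\mathcal U$ of up-sets. Their indicators give a monotone surjection $h:X\to Y\subseteq2^{\mathcal U}$, where $Y$ has the product order. For each such $A$, the choice of $\mathcal U$ gives
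$$h^{-1}({\uparrow}h(A))={\uparrow}A,\qquad h^{-1}({\downarrow}h(A))={\downarrow}A.$$

Mark $Y$ by $h\bar a$. The displayed equations give $h^{-1}(C_k^Y)=C_k$. By induction on $w$, using surjectivity of $h$, they give $h^{-1}(A_w^Y)=A_w$. Hence $\psi_Y(h\bar a)=\psi_X(\bar a)$.

Since $|Y|\le2^{\aleph_0}$, the preorders on subsets of $\mathbb R$ satisfy (8). So $M_\psi$ is small.

### 7.5 Part (3)

For a monad $T$ on **Set**, the lifting of [GLN] lifts $T\times T$ to **BRel**. It sends $R\subseteq X\times Y$ to
$$\widetilde TR=\{(T\pi_1(u),T\pi_2(u)):u\in TR\}.$$

*The positive case.* Suppose $T$ is accessible and preserves inverse images, meaning pullbacks along injections. Let $A\subseteq X$ and $B\subseteq Y$, and let $u\in TR$ have projections in $TA$ and $TB$. Taking inverse images along $\pi_1$ and then along $\pi_2$ shows that $u\in T(R\cap(A\times B))$. Thus $\widetilde T$ preserves embeddings, and Theorem C applies.

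*The counterexample.* Let $FV$ be the quotient of $V^8$ by the equivalence relation generated by two rules:

- the class of $(\xi,\xi,\xi',\xi',\xi,\xi',\alpha,\alpha')$ does not depend on $\xi,\xi'$;
- the class of $(\zeta,\zeta',\zeta,\zeta',\beta,\beta',\zeta,\zeta')$ does not depend on $\zeta,\zeta'$.

Call these classes $\ell(\alpha,\alpha')$ and $\rho(\beta,\beta')$. A tuple of both shapes is constant. So for $\alpha\neq\alpha'$, the class $\ell(\alpha,\alpha')$ consists exactly of the displayed tuples. The same holds for $\rho(\beta,\beta')$ when $\beta\neq\beta'$.

The functor $F$ is finitary. Its free monad $T$ is finitary and satisfies $TX\cong X+FTX$ naturally. Call the elements of the first summand *variables*. Every map $Tf$ preserves and reflects being a variable.

Given $R\subseteq X\times Y$, $a,a'\in X$ and $b,b'\in Y$, a *square* is a choice of $x,x',y,y'$ such that $R$ contains
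$$(x,y),\ (x,y'),\ (x',y),\ (x',y'),\ (x,b),\ (x',b'),\ (a,y),\ (a',y').$$
If there is a square, this eight-tuple witnesses $(\ell(a,a'),\rho(b,b'))\in\widetilde TR$.

Conversely, suppose $a\ne a'$, $b\ne b'$, and $u\in TR$ witnesses this membership. Then $u$ is the class of a tuple $(u_1,\dots,u_8)\in(TR)^8$ whose two projections have the two displayed shapes. Each of $u_5,\dots,u_8$ has a variable as one projection, so each is a variable. Hence $\xi,\xi',\zeta,\zeta'$ are variables, and so are $u_1,\dots,u_4$. The tuple is therefore a square.

For a set $I$, let $R_I$ have distinct left elements $a,a',x_i,x_i'$ and distinct right elements $b,b',y_i,y_i'$, for $i\in I$. Its pairs are
$$(x_i,y_i),\ (x_i',y_i),\ (x_i',y_i'),\ (x_i,b),\ (x_i',b'),\ (a,y_i),\ (a',y_i'),$$
together with $(x_i,y_j')$ for $i\ne j$.

A square would have the form $x_i,x_j',y_k,y_l'$ with $i=k=j=l$ and $i\ne l$. So there is none, and $(\ell(a,a'),\rho(b,b'))\notin\widetilde TR_I$.

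A morphism to a relation with fewer than $|I|$ left elements identifies $x_i$ and $x_j$ for some $i\neq j$. The images of $x_i,x_i',y_i,y_i'$ then form a square, so the image of our pair lies in the lifted relation. Since $I$ is arbitrary, no set tests $\widetilde T$. By Lemma 1, $\widetilde T$ is not small. ∎

## References

- [AR] J. Adámek, J. Rosický. *Locally Presentable and Accessible Categories.* Cambridge University Press, 1994.
- [DM] A. Doña Mateo. Pushforward monads. arXiv:2406.15256.
- [ER] P. Erdős, R. Rado. A partition calculus in set theory. *Bull. Amer. Math. Soc.* 62 (1956).
- [FV] T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28 (1998).
- [GHNSW] S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Kantorovich functors and characteristic logics for behavioural distances. FoSSaCS 2023. arXiv:2202.07069.
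- [GLN] J. Goubault-Larrecq, S. Lasota, D. Nowak. Logical relations for monadic types. *Math. Struct. Comput. Sci.* 18 (2008).
- [KSU] S. Katsumata, T. Sato, T. Uustalu. Codensity lifting of monads and its dual. *Log. Methods Comput. Sci.* 14(4:6) (2018). arXiv:1810.07972.
- [KWRK] M. Kori, K. Watanabe, J. Rot, S. Katsumata. Composing codensity bisimulations. LICS 2024. arXiv:2404.08308.
- [Se] O. Segel. Positive definability patterns. arXiv:2207.12449.
- [St] R. Street. The formal theory of monads. *J. Pure Appl. Algebra* 2 (1972).
- [Ta] W. Taylor. Residually small varieties. *Algebra Universalis* 2 (1972).
- [WS] P. Wild, L. Schröder. Characteristic logics for behavioural metrics via fuzzy lax extensions. CONCUR 2020.
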